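\documentclass{llncs}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\tp}{\operatorname{top}}
\newtheorem{algo}{Algorithm}

\title{Efficient Domination in Dually Chordal Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A set $D$ of vertices of a graph is {\em efficient dominating} if the closed neighborhoods of its members partition the vertex set. Brandst\"adt, Leitert and Rautenbach proved that in a dually chordal graph such a set can be found, or shown not to exist, in linear time. They simulate Frank's maximum weight independent set algorithm on the square of the graph.

We give a short proof which starts from the definition of dually chordal graphs and depends on no other result. It treats the closed neighborhoods as subtrees of a tree and needs no graph squares, chordal graphs or independent sets. The same procedure solves Exact Cover on hypertrees in linear time, and it yields the known linear time bounds for weighted efficient domination and for efficient edge domination on dually chordal graphs.
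\end{abstract}

\section{Introduction and Basic Notions}\label{sec:intro}

Efficient domination asks for a family of closed neighborhoods which is a packing and a covering at the same time. For a graph $G=(V,E)$, write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A set $D\subseteq V$ is an {\em efficient dominating} ({\em e.d.}) set if the sets $N[d]$, $d\in D$, partition $V$ \cite{BanBarSla1988,Biggs1973}. A set $M\subseteq E$ is an {\em efficient edge dominating} ({\em e.e.d.}) set if each edge of $G$ meets exactly one member of $M$, where an edge meets itself. The corresponding existence problems are called ED and EED. Our subject is the main theorem of Brandst\"adt, Leitert and Rautenbach (Theorem~4 in the arXiv version of \cite{BraLeiRau2012}):

\begin{theorem}[\cite{BraLeiRau2012}]\label{thm:main}
Given a dually chordal graph with $n$ vertices and $m$ edges, one can find an e.d.\ set, or determine that there is none, in time $O(n+m)$.
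\end{theorem}

The proof in \cite{BraLeiRau2012} has four ingredients. ED is reduced to Maximum Weight Independent Set (MWIS) in the square $G^2$. An algorithm from \cite{BraCheDra1998} supplies a maximum neighborhood ordering of $G$ which is also a perfect elimination ordering of $G^2$. Frank's algorithm \cite{Frank1975} solves MWIS along such an ordering. Finally, as $G^2$ may be too large to build, a lemma on maximum neighbors is used to simulate Frank's algorithm inside $G$. The second and third ingredients are quoted without proof. The only later proof we know, by Brandst\"adt, Fi\v{c}ur, Leitert and Milani\v{c} \cite{BraFicLeiMil2015}, follows the same route and extends it to weights.

None of these four ingredients is used here. The closed neighborhoods of $G$ are subtrees of a rooted tree. Call a vertex {\em bad} if its descendants, including itself, cannot be partitioned into closed neighborhoods. Working from the leaves up, let each bad vertex pass one unit of charge to its parent. Then a neighborhood can be completed to a partition of the descendants of its top vertex exactly when its total charge is zero. This test takes time proportional to the size of the neighborhood, which gives the theorem. In detail, we present
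\begin{enumerate}[$(i)$]
\item a complete proof of Theorem~\ref{thm:main}, including the existence and the construction of the tree, which also gives the weighted version from \cite{BraFicLeiMil2015},
\item a linear time bound for Exact Cover on hypertrees, for which \cite{BraLeiRau2012} states a polynomial bound, and
\item proofs of the companion results of \cite{BraLeiRau2012} on EED for dually chordal graphs and on ED and EED for hypergraphs.
\end{enumerate}

The tools are classical; what we add is this route to the theorem and a short proof of each step. The existence of the tree is due to \cite{BraDraCheVol1998,DraPriChe1992}. The search which finds it is the maximum cardinality search of Tarjan and Yannakakis \cite{TarYan1984}, applied to the dual hypergraph. We derive both facts from one edge exchange, of a kind that is standard for join trees (see e.g.\ \cite{Leite2021}). Our recursion is a yes/no form of the dynamic program for packing subtrees of a tree; see B\'ar\'any, Edmonds and Wolsey \cite{BarEdmWol1986} and the survey \cite{MagWol1995}. The charges are analogous to the dual variables in that setting.

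\section{Further Basic Notions}\label{sec:basic}

\subsection{Graphs and hypergraphs}

Graphs are finite, simple, nonempty and given by adjacency lists; they need not be connected. A {\em maximum neighbor} of $v$ is a vertex $u\in N[v]$ such that $N[w]\subseteq N[u]$ for every $w\in N[v]$. An ordering of the vertices is a {\em maximum neighborhood ordering} if each vertex has a maximum neighbor in the subgraph induced by itself and the later vertices. The {\em dually chordal} graphs are those admitting such an ordering. The ordering is not part of the input, and we never compute one.

A hypergraph $H=(V,{\cal E})$ consists of a finite nonempty set $V$ and a finite family ${\cal E}$ of nonempty subsets of $V$, possibly with repetitions. Its size is $\|H\|=|V|+\sum_{e\in{\cal E}}|e|$. An {\em exact cover} of a set $U\subseteq V$ is a partition of $U$ into hyperedges; for $U=V$ we speak of an exact cover of $H$. The hypergraph ${\cal N}(G)$ has one hyperedge $N[v]$ for each vertex $v$ of $G$. Its size is $2n+2m$, and its exact covers correspond to the e.d.\ sets of $G$.

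\subsection{Host trees}

A {\em host tree} of $H$ is a tree on $V$ in which every hyperedge is connected, and $H$ is a {\em hypertree} if it has one. A reader who accepts the known Lemmas~\ref{lem:exist} and~\ref{lem:search} may pass directly to Section~\ref{sec:cover}.

\begin{lemma}\label{lem:slide}
Let $T$ be a host tree, and let $ab$ be the first edge of its path from $a$ to $c$. If every hyperedge containing $a$ and $b$ contains $c$, then $T-ab+ac$ is a host tree.
\end{lemma}

\begin{proof}
Since $c$ is on the same side of $ab$ as $b$, the result is a tree. Deleting $ab$ affects only the hyperedges containing $a$ and $b$. Each of them falls into two connected parts, one containing $a$ and the other $c$, and $ac$ joins these parts.
\qed
\end{proof}

\begin{lemma}[\cite{BraDraCheVol1998,DraPriChe1992}]\label{lem:exist}
If $G$ is dually chordal, then ${\cal N}(G)$ has a host tree.
\end{lemma}

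\begin{proof}
We use induction on $n$. The components of $G$ are dually chordal and their host trees can be joined arbitrarily, so let $G$ be connected. Let $v$ be the first vertex of a maximum neighborhood ordering and $u$ a maximum neighbor of $v$. If $u=v$, then connectivity gives $N[v]=V$, and the star with center $v$ is a host tree.

Otherwise take a host tree of ${\cal N}(G-v)$. For $w\in N[v]$, the inclusion $N[w]\subseteq N[u]$ says that every closed neighborhood containing $w$ contains $u$. So, for each $w\in N(v)\setminus\{u\}$ not yet adjacent to $u$ in the tree, Lemma~\ref{lem:slide} lets us replace the first edge of the path from $w$ to $u$ by $wu$. No edge at $u$ is lost in this process. Now attach $v$ to $u$ as a leaf. Then $N[v]$ is a star with center $u$. Every other closed neighborhood is connected too, because it contains $u$ whenever it contains $v$.
\qed
\end{proof}

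\begin{algo}[\cite{TarYan1984}]\label{algo:tree}\normalfont\ \\\nopagebreak
\textbf{Input:} A hypertree $H=(V,{\cal E})$ with $|V|=n$.\\
\textbf{Output:} A numbering $v_1,\ldots,v_n$ of $V$, a parent $p(x)$ for each $x\neq v_1$, and the first vertex $\tp(e)$ of each hyperedge $e$.
\begin{enumerate}[(1)]
\item Choose any $r\in V$. Set $k(x):=0$ for all $x$, and $p(x):=r$ for all $x\neq r$.
\item \textbf{For} $i:=1$ \textbf{To} $n$
\begin{enumerate}
\item[] Let $v_i$ be an unnumbered vertex with largest $k$-value, taking $v_1=r$.
\item[] {\em Scan} each hyperedge $e\ni v_i$ not scanned before: set $\tp(e):=v_i$, and for all $x\in e\setminus\{v_i\}$ set $k(x):=k(x)+1$ and $p(x):=v_i$.
\end{enumerate}
\end{enumerate}
\end{algo}

\begin{lemma}[\cite{TarYan1984}]\label{lem:search}
Algorithm~\ref{algo:tree} takes time $O(\|H\|)$. Every parent precedes its children, and for every hyperedge $e$,
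\begin{equation}\label{eq:parent}
x\in e\setminus\{\tp(e)\}\quad\Longrightarrow\quad p(x)\in e.
\end{equation}
Hence the edges $xp(x)$ form a host tree with root $v_1$.
\end{lemma}

\begin{proof}
Let $S$ be the set of numbered vertices at the end of a round. The scanned hyperedges are those meeting $S$, and for $x\notin S$, exactly $k(x)$ of them contain $x$. Parents lie in $S$, and the parent of a numbered vertex never changes. We show by induction:
\begin{enumerate}[(a)]
\item $S$ is connected in some host tree $T$;
\item for $x\notin S$, every scanned hyperedge containing $x$ contains $p(x)$.
\end{enumerate}
Both hold for $S=\{r\}$. Let $v$ be the next vertex, $K$ its component in $T-S$, and $su$ the unique edge of $T$ with $s\in S$ and $u\in K$. Every scanned hyperedge meeting $K$ contains $u$. In particular those containing $v$ do, and since $k(v)\ge k(u)$, there are no others. Thus {\em every scanned hyperedge meeting $K$ contains $v$}.

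By Lemma~\ref{lem:slide}, $T-su+sv$ is a host tree, which gives (a) for $S\cup\{v\}$. The hyperedges scanned from $v$ avoid $S$, so they lie in $K$. A vertex $x\neq v$ in one of them receives the parent $v$, which belongs to all old and new scanned hyperedges containing $x$. Nothing changes for the other unnumbered vertices. This gives (b), and (\ref{eq:parent}) is (b) just before $x$ is numbered.

For the time bound, keep the unnumbered vertices in doubly linked lists, one for each $k$-value, with a pointer to the highest nonempty list. There are at most $\sum_e|e|$ increments. Each raises the pointer by at most one, so the same number bounds its total descent.
\qed
\end{proof}

\section{Exact Cover in Hypertrees}\label{sec:cover}

Fix the rooted host tree given by Algorithm~\ref{algo:tree}, and let $V_v$ consist of $v$ and its descendants. Call $v$ {\em good} if $V_v$ has an exact cover, and {\em bad} otherwise. We have to decide whether the root is good. A vertex $x$ {\em hangs from} a hyperedge $e$ if $x\notin e$ and $p(x)\in e$.

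\begin{lemma}\label{lem:rec}
The exact covers of $V_v$ are precisely the families consisting of a hyperedge $e$ with $\tp(e)=v$ and an exact cover of $V_x$ for each $x$ hanging from $e$.
\end{lemma}

\begin{proof}
A hyperedge $e$ satisfies $v\in e\subseteq V_v$ exactly when $\tp(e)=v$. In that case the components of $V_v\setminus e$ in the tree are the sets $V_x$ with $x$ hanging from $e$. Any hyperedge contained in $V_v\setminus e$ is connected, so it lies in one of them.
\qed
\end{proof}

The algorithm keeps an integer {\em charge} $\beta(u)$ at every vertex. We write $\beta(e)=\sum_{u\in e}\beta(u)$.

\begin{algo}\label{algo:cover}\normalfont\ \\\nopagebreak
\textbf{Input:} A hypertree $H=(V,{\cal E})$ with $|V|=n$.\\
\textbf{Output:} An exact cover ${\cal C}$ of $H$, or the answer ``none''.
\begin{enumerate}[(1)]
\item Run Algorithm~\ref{algo:tree}. Set all charges to $0$ and ${\cal C}:=\emptyset$.
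\item \textbf{For} $i:=n$ \textbf{DownTo} $1$
\begin{enumerate}
\item[] If some hyperedge $e$ with $\tp(e)=v_i$ has $\beta(e)=0$, set $e_i:=e$.
\item[] Otherwise, if $i>1$, subtract $1$ from $\beta(v_i)$ and add $1$ to $\beta(p(v_i))$.
\item[] Otherwise stop and answer ``none''.
\end{enumerate}
\item \textbf{For} $i:=1$ \textbf{To} $n$
\begin{enumerate}
\item[] If $v_i$ is not yet covered by ${\cal C}$, add $e_i$ to ${\cal C}$.
\end{enumerate}
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:cover}
Algorithm~\ref{algo:cover} finds an exact cover of a hypertree $H$, or determines that there is none, in time $O(\|H\|)$.
\end{theorem}

\begin{proof}
We claim that step (2) defines $e_i$ exactly when $v_i$ is good. Assume this for all later vertices, and let $\tp(e)=v_i$. Each bad later vertex $x$ has placed $-1$ on $x$ and $+1$ on $p(x)$. By (\ref{eq:parent}), this contributes $1$ to $\beta(e)$ if $x$ hangs from $e$, and $0$ otherwise. All vertices hanging from $e$ come after $v_i$, so
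\begin{equation}\label{eq:charge}
\beta(e)=\mbox{the number of bad vertices hanging from } e.
\end{equation}
The claim follows from Lemma~\ref{lem:rec}. In particular, the answer is ``none'' exactly when the root is bad.

Throughout step (3), the uncovered vertices form a disjoint union of sets $V_x$ with $x$ good. This holds at the start, with $x=v_1$. The first uncovered vertex $v_i$ is always one of these vertices $x$, so $e_i$ is defined and disjoint from the hyperedges already chosen. Choosing it replaces $V_{v_i}$ by the sets $V_y$ with $y$ hanging from $e_i$, and these $y$ are good by (\ref{eq:charge}). Thus ${\cal C}$ ends as an exact cover.

Each hyperedge is read at most once in step (2), to add up its charges, and at most once in step (3), to mark its vertices as covered.
\qed
\end{proof}

\section{Efficient Domination in Dually Chordal Graphs}

\noindent
{\em Proof of Theorem~\ref{thm:main}.}
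By Lemma~\ref{lem:exist}, ${\cal N}(G)$ is a hypertree, and its size is $2n+2m$. Run Algorithm~\ref{algo:cover} on it and, for each chosen hyperedge $N[d]$, output $d$.
\qed

\medskip

For example, let $G$ be the path $abcd$, rooted at $a$. No closed neighborhood has top $d$, so $d$ passes a unit to $c$. The sets $N[d]$, $N[c]$ and $N[a]$ then have charge $0$ and are recorded at $c$, $b$ and $a$, while $N[b]$ has charge $1$. Step (3) chooses $N[a]$ and $N[d]$.

Weights, of either sign, need just one more array.

\begin{corollary}[\cite{BraFicLeiMil2015}]
In a dually chordal graph with integer vertex weights, an e.d.\ set of minimum weight can be found with $O(n+m)$ operations, if an e.d.\ set exists.
\end{corollary}

\begin{proof}
Let $w(e)$ be the weight of $d$ for the hyperedge $e=N[d]$. Let $c(v)$ be the least weight of an exact cover of $V_v$ if $v$ is good, and $0$ if $v$ is bad. Keep a second charge $\gamma$, initially zero, and after treating $v_i$, $i>1$, in step (2), move $c(v_i)$ units of it from $v_i$ to $p(v_i)$. As in (\ref{eq:charge}), when $e$ is examined, $\gamma(e)$ is the sum of $c(x)$ over all $x$ hanging from $e$. By Lemma~\ref{lem:rec}, for good $v_i$ the value $c(v_i)$ is therefore the minimum of $w(e)+\gamma(e)$ over the hyperedges with $\tp(e)=v_i$ and $\beta(e)=0$. Take a minimizer as $e_i$.
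\qed
\end{proof}

\section{Efficient Edge Domination in Dually Chordal Graphs}

For EED, it is shown in \cite{BraLeiRau2012} that a dually chordal graph with an e.e.d.\ set is chordal, and the algorithm of Lu, Ko and Tang \cite{LuKoTan2002} for chordal graphs is then invoked. We replace that algorithm by a reduction to Theorem~\ref{thm:cover}.

A {\em block} is a bridge or a maximal 2-connected subgraph; in the second case we call it {\em large}. We use the following standard facts. The blocks partition the edges, any two edges of a large block lie on a common cycle, and the incidence graph of vertices and blocks is a forest. The blocks can be listed in linear time \cite{HopTar1973}.

Call an edge $f$ {\em admissible} if, for every large block $B$ containing an end of $f$, the edge $f$ belongs to $B$ and meets all edges of $B$. In the next proof, the observations on triangles and on chordless cycles are those of \cite{BraHunNev2010} and \cite{BraLeiRau2012}, respectively.

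\begin{lemma}\label{lem:adm}
If $M$ is an e.e.d.\ set of a dually chordal graph, then all edges of $M$ are admissible.
\end{lemma}

\begin{proof}
Let $\mu(e)$ be the member of $M$ meeting the edge $e$. Consider a triangle $abc$ where, say, $a\in\mu(ab)$. Then $\mu(ac)=\mu(ab)$. The edge $\mu(bc)$ meets $ab$ or $ac$, so it is the same edge again, and it contains $a$ and one of $b,c$. Thus $\mu$ is constant on each triangle, and its value is an edge of that triangle.

Suppose that there is a chordless cycle of length at least four. Let $b$ be its first vertex in a maximum neighborhood ordering, and let $a,b,c,d$ be consecutive on the cycle. The maximum neighbor $u$ of $b$ provided by the ordering has $a,b,c,d\in N[u]$, so $u$ is not on the cycle. Now $\mu$ has one value on the triangles $uab$, $ubc$ and $ucd$, although the first and the last have no common edge. This is a contradiction.

Splitting cycles along chords, we see by induction that $\mu$ is constant on every cycle, with a value joining two vertices of the cycle. So on a large block $B$ it has a single value, which is an edge of $B$. Any $f\in M$ with an end in $B$ meets an edge of $B$ and hence is that value.
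\qed
\end{proof}

\begin{theorem}[\cite{BraLeiRau2012}]\label{thm:eed}
Given a dually chordal graph, one can find an e.e.d.\ set, or determine that there is none, in time $O(n+m)$.
\end{theorem}

\begin{proof}
Define a hypergraph $H$ whose elements are the vertices and the blocks of $G$, with hyperedges
\[
\begin{array}{ll}
Y_f=\{u,v,B\} & \mbox{for each admissible edge $f=uv$, with block $B$,}\\[2pt]
Z_v=\{v\}\cup\{\mbox{bridges containing } v\}\quad & \mbox{for each } v\in V.
\end{array}
\]
These are stars in the incidence forest of vertices and blocks, so $H$ is a hypertree. It can be built in time $O(n+m)$: a bridge is admissible exactly when its ends lie in no large block, and an edge $uv$ of a large block $B$ exactly when its ends lie in no other large block and $\deg_B(u)+\deg_B(v)-1=|E(B)|$.

The families covering each element of $V$ once are precisely the families $\{Y_f\mid f\in M\}\cup\{Z_v\mid v\mbox{ is not matched by }M\}$, where $M$ is a matching of admissible edges. Such a family covers a bridge once if and only if the bridge is in $M$ or has exactly one matched end, that is, if and only if it meets exactly one member of $M$. It covers a large block $B$ exactly $|M\cap E(B)|$ times, and by admissibility this is the number of members of $M$ meeting any given edge of $B$. So the exact covers of $H$ correspond to the e.e.d.\ sets of admissible edges, which by Lemma~\ref{lem:adm} are all e.e.d.\ sets. Apply Theorem~\ref{thm:cover}.
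\qed
\end{proof}

\section{Some Consequences for Hypergraphs}

In the {\em $2$-section} of $H=(V,{\cal E})$, two vertices are adjacent when some hyperedge contains both. In the {\em line graph} of $H$, two hyperedges are adjacent when they meet. Following \cite{BraLeiRau2012}, ED and EED for $H$ mean ED for the first and for the second of these graphs. Let ${\cal E}_v$ be the set of hyperedges containing $v$. The hypergraph is {\em $\alpha$-acyclic} if it has a {\em join tree}, that is, a tree on ${\cal E}$ in which every nonempty ${\cal E}_v$ is connected.

\begin{corollary}[\cite{BraLeiRau2012}]
ED for hypertrees and EED for $\alpha$-acyclic hypergraphs can be solved in polynomial time.
\end{corollary}

\begin{proof}
The closed neighborhood of $v$ in the $2$-section is the union of $\{v\}$ and the hyperedges containing $v$, so it is connected in any host tree. The closed neighborhood of $e$ in the line graph is $\bigcup_{v\in e}{\cal E}_v$, so it is connected in any join tree. In both cases Theorem~\ref{thm:cover} applies to the hypergraph of closed neighborhoods.
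\qed
\end{proof}

For completeness we include the other two cases. They follow from the standard reduction which shows that ED is \NP-complete on chordal graphs, a result of \cite{YenLee1996}.

\begin{proposition}[\cite{BraLeiRau2012}]
ED for $\alpha$-acyclic hypergraphs and EED for hypertrees are \NP-complete.
\end{proposition}

\begin{proof}
Both problems are in \NP. Deciding whether a hypergraph $(X,{\cal S})$ has an exact cover is \NP-complete \cite{GarJoh1979}, and we may assume $\bigcup{\cal S}=X$. Take new vertices $a_S,b_S$ for $S\in{\cal S}$, and let $H$ have the hyperedges $X$, $S\cup\{a_S\}$ and $\{a_S,b_S\}$. Joining each $S\cup\{a_S\}$ to $X$ and to $\{a_S,b_S\}$ gives a join tree.

To dominate $b_S$, an e.d.\ set $D$ of the $2$-section contains exactly one of $a_S,b_S$. That vertex dominates $a_S$, so $D\cap S=\emptyset$. Hence $D$ consists of one vertex from each pair, and such a set is an e.d.\ set if and only if $\{S\mid a_S\in D\}$ partitions $X$. This proves the first claim. For the second, the sets ${\cal E}_v$ of $H$ form a hypertree whose line graph is isomorphic to the $2$-section of $H$.
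\qed
\end{proof}

\section{Conclusion}

The table sets the two proofs of Theorem~\ref{thm:main} side by side. Every entry in the right-hand column is proved above from the definitions.

\begin{center}
\small
\begin{tabular}{|l||p{4.6cm}|p{4.2cm}|}
\hline
 & Proof in \cite{BraFicLeiMil2015,BraLeiRau2012} & This proof\\
\hline\hline
Problem solved & MWIS in $G^2$ & the partition problem itself\\
\hline
Structure & simultaneous ordering of $G$ and $G^2$, quoted from \cite{BraCheDra1998} & a host tree (Lemmas~\ref{lem:slide}--\ref{lem:search})\\
\hline
Correctness & Frank's algorithm, quoted from \cite{Frank1975} & removal of the top hyperedge (Lemma~\ref{lem:rec})\\
\hline
Linear time & simulation in $G$ through maximum neighbors & one sum per hyperedge, by (\ref{eq:charge})\\
\hline
\end{tabular}
\end{center}

The reduction to MWIS remains useful for classes whose closed neighborhoods need not have a host tree, such as AT-free graphs. The results of \cite{BraLeiRau2012} on those classes and on induced matchings are not treated here.

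\begin{thebibliography}{99}

\bibitem{BanBarSla1988}
D.W. Bange, A.E. Barkauskas, P.J. Slater,
Efficient dominating sets in graphs,
in: R.D. Ringeisen, F.S. Roberts, eds., Applications of Discrete Mathematics, SIAM, Philadelphia, 1988, 189--199.

\bibitem{BarEdmWol1986}
I. B\'ar\'any, J. Edmonds, L.A. Wolsey,
Packing and covering a tree by subtrees,
{\sl Combinatorica} 6 (1986) 221--233.

\bibitem{Biggs1973}
N. Biggs,
Perfect codes in graphs,
{\sl J. Combinatorial Theory (B)} 15 (1973) 289--296.

\bibitem{BraCheDra1998}
A. Brandst\"adt, V.D. Chepoi, F.F. Dragan,
The algorithmic use of hypertree structure and maximum neighbourhood orderings,
{\sl Discrete Applied Math.} 82 (1998) 43--77.

\bibitem{BraDraCheVol1998}
A. Brandst\"adt, F.F. Dragan, V.D. Chepoi, V.I. Voloshin,
Dually chordal graphs,
{\sl SIAM J. Discrete Math.} 11 (1998) 437--455.

\bibitem{BraFicLeiMil2015}
A. Brandst\"adt, P. Fi\v{c}ur, A. Leitert, M. Milani\v{c},
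Polynomial-time algorithms for weighted efficient domination problems in AT-free graphs and dually chordal graphs,
{\sl Information Processing Letters} 115 (2015) 256--262; arXiv:1410.0770.

\bibitem{BraHunNev2010}
A. Brandst\"adt, C. Hundt, R. Nevries,
Efficient edge domination on hole-free graphs in polynomial time,
Proceedings of LATIN 2010, LNCS 6034 (2010) 650--661.

\bibitem{BraLeiRau2012}
A. Brandst\"adt, A. Leitert, D. Rautenbach,
Efficient dominating and edge dominating sets for graphs and hypergraphs,
Proceedings of ISAAC 2012, LNCS 7676 (2012) 267--277; arXiv:1207.0953.

\bibitem{DraPriChe1992}
F.F. Dragan, C.F. Prisacaru, V.D. Chepoi,
Location problems in graphs and the Helly property (in Russian),
{\sl Discrete Mathematics, Moscow} 4 (1992) 67--73.

\bibitem{Frank1975}
A. Frank,
Some polynomial algorithms for certain graphs and hypergraphs,
Proceedings of the 5th British Combinatorial Conference,
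{\sl Congressus Numerantium} XV (1976) 211--226.

\bibitem{GarJoh1979}
M.R. Garey, D.S. Johnson,
Computers and Intractability: A Guide to the Theory of NP-Completeness,
Freeman, San Francisco, 1979.

\bibitem{HopTar1973}
J. Hopcroft, R. Tarjan,
Algorithm 447: Efficient algorithms for graph manipulation,
{\sl Communications of the ACM} 16 (1973) 372--378.

\bibitem{Leite2021}
A. Leitert,
Computing the union join and subset graph of acyclic hypergraphs in subquadratic time,
arXiv:2104.06636, 2021.

\bibitem{LuKoTan2002}
C.L. Lu, M.-T. Ko, C.Y. Tang,
Perfect edge domination and efficient edge domination in graphs,
{\sl Discrete Applied Math.} 119 (2002) 227--250.

\bibitem{MagWol1995}
T.L. Magnanti, L.A. Wolsey,
Optimal trees,
in: Network Models, Handbooks in Operations Research and Management Science, Vol.~7, North-Holland, 1995, 503--615.

\bibitem{TarYan1984}
R.E. Tarjan, M. Yannakakis,
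Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs,
{\sl SIAM J. Computing} 13 (1984) 566--579.

\bibitem{YenLee1996}
C.-C. Yen, R.C.T. Lee,
The weighted perfect domination problem and its variants,
{\sl Discrete Applied Math.} 66 (1996) 147--160.

\end{thebibliography}

\end{document}
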